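\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{\bf Theorem}
\newtheorem{conj}[thm]{\bf Conjecture}

\title{Triangle-independent sets and cuts, one vertex at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\alpha_1(G)$ be the largest number of edges of a graph $G$ no two of which lie in a common triangle, and let $\tau_B(G)$ be the least number of edges whose deletion makes $G$ bipartite. Norin and Sun proved that
$$\alpha_1(G)+\tau_B(G)\leq \frac{|V(G)|^2}{4},$$
and determined the graphs for which equality holds. We give a short proof of both statements. The inequality follows from an induction in which the error terms cancel in pairs. The same computation yields a stronger bound, from which the extremal graphs can be read off.
\end{abstract}
\maketitle

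\section{Introduction}

A triangle-free graph with nearly as many edges as Mantel's theorem allows is nearly bipartite. To make this precise, write $\tau_B(G)$ for the least number of edges that must be deleted from a graph $G$ to leave a bipartite graph. (Graphs are finite and simple throughout.) Every triangle-free graph $G$ on $n$ vertices then satisfies
\begin{equation}\label{e:trianglefree}
|E(G)|+\tau_B(G)\leq \frac{n^2}{4};
\end{equation}
see Erd\H{o}s, Faudree, Pach and Spencer~\cite{EFPS}, or F\"uredi~\cite{Furedi}.

This paper concerns an extension of (\ref{e:trianglefree}) to all graphs. Call $S\subseteq E(G)$ \emph{triangle-independent} if no triangle of $G$ has two edges in $S$. Let $\alpha_1(G)$ be the largest size of such a set, and let $\tau_1(G)$ be the least number of edges meeting all triangles of $G$.

\begin{conj}[Erd\H{o}s, Gallai and Tuza~\cite{EGT}]\label{c:EGT}
Every graph $G$ on $n$ vertices satisfies $\alpha_1(G)+\tau_1(G)\leq n^2/4$.
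\end{conj}

Lehel (see~\cite{NS}) and Puleo~\cite{Puleo} proposed that $\tau_1(G)$ can be replaced by $\tau_B(G)$, which is at least as large. Norin and Sun proved this, and found all the extremal graphs. The \emph{join} of vertex-disjoint graphs is their union together with all edges between different members of the collection.

\begin{thm}[Norin and Sun~\cite{NS}]\label{t:main}
Every graph $G$ on $n\geq 1$ vertices satisfies
\begin{equation}\label{e:main}
\alpha_1(G)+\tau_B(G)\leq \frac{n^2}{4}.
\end{equation}
Equality holds if and only if $G$ is the join of graphs $K_{t_1,t_1},\ldots,K_{t_k,t_k}$ for some positive integers $k,t_1,\ldots,t_k$.
\end{thm}

Earlier, Puleo~\cite{Puleo} had obtained the upper bound $5n^2/16$, and Xu~\cite{Xu} the bound $4403n^2/15000$. The only previous proof of Theorem~\ref{t:main} that we know of is the one in~\cite{NS}. It fixes a triangle-independent set $S$, picks a random edge of $S$, puts the $S$-neighborhoods of its ends on opposite sides of a cut, and recurses on the remaining vertices. The expected outcome is estimated through five counts of four-vertex configurations, several identities between them, and two applications of the Cauchy--Schwarz inequality. A second induction handles equality.

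Our purpose is to give a simpler proof. We keep from~\cite{NS} the plan of fixing $S$, splitting off two sets of vertices, recursing, and averaging over the choice made. What changes is the pair of sets. We pick a single \emph{vertex} $v$, and put its $S$-neighbors on one side and \emph{all its non-neighbors in $G$} on the other. The second set may span edges, which we have to pay for. In return, the amount by which the induction step can fail is a sum, over the non-neighbors $w$ of $v$, of an expression that changes sign when $v$ and $w$ are exchanged. Non-adjacency is symmetric, so these amounts add up to zero.

Summing degrees over the non-neighbors of a vertex is the idea of Erd\H{o}s's proof of Tur\'an's theorem~\cite{Erdos}, and of F\"uredi's proof~\cite{Furedi} of (\ref{e:trianglefree}); there the vertex has maximum degree. Averaging over the cuts defined by single vertices appears in~\cite{EFPS}. Recursing around a random vertex, and analyzing the result through triples of vertices, is also familiar from the clustering algorithm of Ailon, Charikar and Newman~\cite{ACN}. We use no results from any of these papers.

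In Section~\ref{s:prelim} we state a strengthening of (\ref{e:main}). It is proved in Section~\ref{s:inequality}, and in Section~\ref{s:extremal} it is used to find the extremal graphs.

\section{Proof of Theorem~\ref{t:main}}

\subsection{Preliminaries}\label{s:prelim}
Let $G=(V,E)$ be a graph and let $S\subseteq E$ be triangle-independent. For $X\subseteq V$, let $e(X)$ and $s(X)$ count the edges of $E$ and of $S$, respectively, with both ends in $X$. For disjoint $X,Y\subseteq V$, let $e(X,Y)$ count the edges of $E$ between $X$ and $Y$. Thus $\tau_B(G)$ is the minimum of $e(X)+e(V\setminus X)$ over all $X\subseteq V$.

Each vertex $v$ splits $V$ into three sets,
$$A_v=\{w : vw\in S\},\qquad B_v=\{w : vw\notin E\},\qquad C_v=\{w : vw\in E\setminus S\},$$
where $v$ itself belongs to $B_v$. Since no triangle has two edges in $S$,
\begin{equation}\label{e:basic}
A_u\subseteq B_v\qquad\text{whenever } uv\in S.
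\end{equation}
In particular, $A_v$ is independent in $G$, and an edge of $S$ with one end in $A_v$ has its other end in $B_v$.

\begin{thm}\label{t:strong}
Let $G=(V,E)$ be a graph on $n\geq 1$ vertices, and let $S\subseteq E$ be triangle-independent. Then
\begin{equation}\label{e:strong}
\tau_B(G)+|S|\leq \frac{n^2}{4}-\frac{1}{4n}\sum_{v\in V}\bigl(|A_v|-|B_v|\bigr)^2.
\end{equation}
\end{thm}

Taking $|S|=\alpha_1(G)$ gives (\ref{e:main}).

Before the proof we check, following Puleo~\cite{Puleo}, that the join $G$ of $K_{t_1,t_1},\ldots,K_{t_k,t_k}$ attains the bound (\ref{e:main}). The edges of these $k$ graphs form a triangle-independent set $S$ of size $\sum_i t_i^2$. A vertex of $K_{t_i,t_i}$ has degree $n-t_i$ in $G$, so $|E|=\sum_i t_i(n-t_i)=n^2/2-|S|$. A bipartite subgraph has at most $n^2/4$ edges, and hence $\tau_B(G)\geq n^2/4-|S|\geq n^2/4-\alpha_1(G)$.

\subsection{Proof of (\ref{e:strong})}\label{s:inequality}
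We use induction on $n$. Fix $v\in V$, and write $A,B,C$ for $A_v,B_v,C_v$. The edges of $S$ inside $C$ are triangle-independent in $G[C]$, and $|C|<n$. So
\begin{equation}\label{e:induction}
\tau_B(G[C])+s(C)\leq \frac{|C|^2}{4},
\end{equation}
trivially if $C=\emptyset$, and by the induction hypothesis otherwise.

Take a partition $(X,Y)$ of $C$ with $e(X)+e(Y)=\tau_B(G[C])$, and consider the partitions $(X\cup A,\,Y\cup B)$ and $(X\cup B,\,Y\cup A)$ of $V$. An edge between $A\cup B$ and $C$ lies within a part in exactly one of them. As $e(A)=0$, the better of the two shows that
\begin{equation}\label{e:cut}
\tau_B(G)\leq \tau_B(G[C])+e(B)+\frac12\, e(A\cup B,C).
\end{equation}
Every edge of $S$ either lies inside $C$ or has an end in $B$, by (\ref{e:basic}). Therefore
\begin{equation}\label{e:S}
|S|=s(C)+\sum_{w\in B}|A_w|-s(B).
\end{equation}
Counting the edges of $E\setminus S$ inside $B$, and the non-adjacent pairs between $B$ and $C$, we get
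\begin{align}
e(B)-s(B)&=\frac12\sum_{w\in B}|C_w\cap B_v|,\label{e:inside}\\
e(A\cup B,C)&\leq \bigl(|A|+|B|\bigr)|C|-\sum_{w\in B}|C_v\cap B_w|.\label{e:across}
\end{align}
Add (\ref{e:cut}) and (\ref{e:S}), and substitute (\ref{e:induction}), (\ref{e:inside}) and (\ref{e:across}). The result is
$$\tau_B(G)+|S|\leq \frac{|C|^2}{4}+\frac{(|A|+|B|)|C|}{2}+\sum_{w\in B}\Bigl(|A_w|+\frac12|C_w\cap B_v|-\frac12|C_v\cap B_w|\Bigr).$$
Since $n=|A|+|B|+|C|$, the first two terms on the right add up to
$$\frac{n^2}{4}-\frac{(|A|-|B|)^2}{4}-|A||B|,$$
and $|A||B|=\sum_{w\in B}|A_v|$. Setting $g(x,y)=|A_x|+\frac12|C_x\cap B_y|$ for $x,y\in V$, we have shown that
\begin{equation}\label{e:local}
\tau_B(G)+|S|\leq \frac{n^2}{4}-\frac{(|A_v|-|B_v|)^2}{4}+\sum_{w\in B_v}\bigl(g(w,v)-g(v,w)\bigr)
\end{equation}
for every $v\in V$. Now average (\ref{e:local}) over $v$. As $w\in B_v$ if and only if $v\in B_w$, the terms involving $g$ cancel, and (\ref{e:strong}) remains. \qed

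\subsection{Characterizing extremal graphs}\label{s:extremal}
Suppose that $G$ attains the bound (\ref{e:main}), and choose $S$ with $|S|=\alpha_1(G)$. By (\ref{e:strong}), $|A_v|=|B_v|\geq 1$ for every vertex $v$. If $uv\in S$, then (\ref{e:basic}) gives $|A_u|\leq |B_v|=|A_v|\leq |B_u|=|A_u|$, and so
\begin{equation}\label{e:equal}
A_u=B_v\quad\text{and}\quad A_v=B_u\qquad\text{whenever } uv\in S.
\end{equation}

Given a vertex $v$, pick $u\in A_v$, and put $P=A_u=B_v$ and $Q=A_v=B_u$. These sets are disjoint and have equal size. Applying (\ref{e:equal}) to the edges $ux$ with $x\in P$, and to the edges $vy$ with $y\in Q$, we find that
$$A_x=Q,\qquad B_x=P,\qquad A_y=P,\qquad B_y=Q.$$
Thus $P\cup Q$ is the vertex set of the component of $(V,S)$ containing $v$. It induces a balanced complete bipartite graph in $G$, and each of its vertices is adjacent in $G$ to every vertex outside it. This holds for every component of $(V,S)$, so $G$ is a join of balanced complete bipartite graphs. The proof of Theorem~\ref{t:main} is complete. \qed

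\section{Concluding remarks}

\subsection*{The correction term.}
Inequality (\ref{e:strong}) is tight for some graphs for which (\ref{e:main}) is not: with $S=E$, examples are the five-cycle and all unbalanced complete bipartite graphs. For a triangle-free graph with $m$ edges and $S=E$, it reads
$$\tau_B(G)\leq m-\frac1n\sum_{v\in V}\deg(v)^2,$$
which is the bound obtained in~\cite{EFPS} by averaging over neighborhoods. Theorem~\ref{t:strong} may be viewed as an extension of that bound to arbitrary graphs.

\subsection*{Algorithmic aspects.}
Given $G$ and $S$, our proof finds in polynomial time a partition of $V$ with at most $n^2/4-|S|$ edges inside its two parts. One chooses a vertex $v$ for which the sum in (\ref{e:local}) is not positive, partitions $C_v$ recursively, and keeps the better of the two extensions. The algorithm of~\cite{NS} also takes $S$ as input. Norin and Sun raise the problem of efficiently achieving $n^2/4-\alpha_1(G)$ from $G$ alone, and our argument does not settle it.

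\end{document}
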